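# A short proof of the existence of stable charged Q-balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benci and Fortunato proved that the nonlinear Klein–Gordon–Maxwell equations, with a nonnegative potential and small coupling, have a one-parameter family of orbitally stable solitons. We give a short proof. Instead of penalizing the energy/charge ratio, we bound it and minimize the energy. A minimizing sequence cannot be cut in two, because one of the pieces would be a better competitor, and a single planar cut turns this remark into compactness. The proof needs no analysis of vanishing sequences, no splitting lemma for weak limits, and no comparison argument to show that the solitons are distinct.

## 1. The theorem

We use the setting of [1]. All integrals are over $\mathbb R^3$ unless stated otherwise. The potential $W\in C^1(\mathbb R)$ is even and satisfies:

- **(W1)** $W\ge0$.
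- **(W2)** $W$ is $C^2$ near $0$, with $W(0)=W'(0)=0$ and $W''(0)=m^2$, where $m>0$.
- **(W3)** $W(\bar s)\le\frac12\alpha^2\bar s^2$ for some $\bar s>0$ and $\alpha\in(0,m)$.
- **(W4)** $|W'(s)|\le K(|s|+|s|^5)$.

The letter $K$ denotes constants that may change from line to line. Conditions (W1)–(W3) are those of [1]. Condition (W4) is weaker than the growth condition of [1], which is $|W'(s)-m^2s|\le as^{p-1}+bs^{2-2/p}$ for $s\ge0$, with $2<p<6$.

Write the matter field as $\psi=ue^{iS}$, let $(\phi,\mathbf A)$ be the gauge potentials, and let $q\ge0$ be the coupling. Put $\hat u=\partial_tu$, $\theta=(\partial_tS+q\phi)u$ and $\Theta=(\nabla S-q\mathbf A)u$. The Klein–Gordon–Maxwell equations take the form

$$
\begin{gathered}
\Box u+W'(u)+\frac{|\Theta|^2-\theta^2}{u}=0,\qquad \nabla\cdot\mathbf E=-q\theta u,\qquad \nabla\cdot\mathbf H=0,\\
\nabla\times\mathbf H-\partial_t\mathbf E=q\Theta u,\qquad \nabla\times\mathbf E+\partial_t\mathbf H=0 .
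\end{gathered}\tag{1}
$$

Let $\mathcal H=H^1\times(L^2)^{11}$ be the Hilbert space of tuples $U=(u,\hat u,\theta,\Theta,\mathbf E,\mathbf H)$, with

$$\|U\|^2=\int\big(\hat u^2+|\nabla u|^2+m^2u^2+\theta^2+|\Theta|^2+|\mathbf E|^2+|\mathbf H|^2\big).$$

The phase space, the energy and the charge are

$$X=\{U\in\mathcal H:\ \nabla\cdot\mathbf E=-q\theta u,\ \nabla\cdot\mathbf H=0\},$$

$$\mathcal E(U)=\tfrac12\|U\|^2+\int\big(W(u)-\tfrac12m^2u^2\big),\qquad \mathcal C(U)=\int\theta u .$$

Both functionals are translation invariant. By (W4) and Sobolev's inequality, they are $C^1$ on $\mathcal H$.

As in [1], statements about the dynamics presuppose that the Cauchy problem is well posed in $X$, with a flow $\gamma_t$ that conserves $\mathcal E$ and $\mathcal C$. The variational statements do not use this assumption.

Put $\Gamma(c,e)=\{U\in X:\mathcal C(U)=c,\ \mathcal E(U)=e\}$. Following [1], a standing wave in $\Gamma=\Gamma(c,e)$ is a *hylomorphic soliton* if two properties hold.

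- **(C)** Every sequence $U_n\in X$ with $(\mathcal C,\mathcal E)(U_n)\to(c,e)$ has a subsequence that converges in $X$ after translations.
- **(S)** For every $\varepsilon>0$ there is $\eta>0$ such that, if $V\in X$ and $\operatorname{dist}(V,\Gamma)\le\eta$, then $\operatorname{dist}(\gamma_tV,\Gamma)\le\varepsilon$ for all $t\in\mathbb R$.

The set $\Gamma$ is invariant under the flow, and (C) makes it compact up to translations. Two solitons are *independent* if they are not translates of each other.

For $0<\lambda<m$ define

$$X_\lambda=\{U\in X\setminus\{0\}:\ \mathcal E(U)\le\lambda\,\mathcal C(U)\}.$$

**Theorem.** *Assume (W1)–(W4).*

*(a) For each $\beta\in(\alpha,m)$ there is $\bar q>0$ such that $X_\lambda\ne\emptyset$ for all $q\in[0,\bar q]$ and all $\lambda\in[\beta,m)$.*

*(b) Let $q\ge0$ and $\lambda\in(0,m)$ be such that $X_\lambda\neq\emptyset$. Then $\mathcal E$ attains a minimum $e_\lambda>0$ on $X_\lambda$. The set of minimizers is $\Gamma_\lambda=\Gamma(e_\lambda/\lambda,\,e_\lambda)$, and each of its elements is a hylomorphic soliton.*

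*(c) Each $U\in\Gamma_\lambda$ is a stationary solution of (1). That is, $\hat u=0$, $\Theta=\mathbf H=0$, $\mathbf E=-\nabla\phi$, and*

$$-\Delta u+W'(u)-\frac{\theta^2}{u}=0,\qquad -\Delta\phi=-q\theta u .$$

*Here $\theta=(\omega+q\phi)u$ for some $\omega\in\mathbb R$, so $\theta^2/u$ means $(\omega+q\phi)^2u$.*

For $q\in[0,\bar q]$ and $0<\delta<m-\beta$, choose $U_\delta\in\Gamma_{\beta+\delta}$. These hylomorphic solitons are pairwise independent, because $\mathcal E(U_\delta)/\mathcal C(U_\delta)=\beta+\delta$. This is the main theorem of [1], and (c) is its companion theorem on stationarity. Part (b) applies to every $q$ with $\inf_X\mathcal E/|\mathcal C|<m$, so it covers all the couplings treated in [1].

In [1] such a family is called *continuous*, in the sense that it is indexed by an interval; no continuity in $\delta$ is proved there. Section 4 adds a continuity statement.

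## 2. Previous work and what is new

Q-balls were named by Coleman [7], who raised the question of their gauged version. For $q=0$, their stability was proved by Bellazzini, Benci, Bonanno and Micheletti [6]. For small $q>0$, solitary waves were constructed in [2], and the stability theorem is due to Benci and Fortunato [1]. They put the argument in abstract form in [3, 4] and refined it in [5], where they also show that energy and charge are strictly monotone along the family.

The simplest proof I know is that of [1], as refined in [5]. It minimizes $J_\delta=\mathcal E/|\mathcal C|+\delta\mathcal E^k$, with $k=2$ in [1] and $k=1$ in [5]. Besides a trial state and a Lyapunov argument, it needs four ingredients:

1. a coercivity argument for $\mathcal E$;
2. a lower bound for $\mathcal E/|\mathcal C|$ along vanishing sequences, which produces a nonzero weak limit $U$;
3. a splitting lemma of Brezis–Lieb type, $\mathcal E(U_n)=\mathcal E(U)+\mathcal E(U_n-U)+o(1)$;
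4. a comparison of the minimizers for different $\delta$, to show that they are distinct.

It also uses $U_n-U$ as a competitor. For $q>0$ this calls for a further argument, since Gauss's law is nonlinear and $U_n-U$ need not lie in $X$.

**What is new is the proof.** Item 1 becomes the one-line inequality (4) below. Items 2 and 3 are both replaced by one planar cut. Item 4 is unnecessary, because the parameter is the ratio $\mathcal E/\mathcal C$ itself. Every competitor satisfies Gauss's law by construction. As by-products, critical growth of $W$ is allowed, and for small $q$ the charges of the solitons fill an interval.

Several ideas are borrowed. The trial state and the threshold $\mathcal E<m\mathcal C$ come from [1, 7]. The remark that one of two pieces has ratio at most that of the whole is used in [1]. Cutting where there is little energy is Lions's device [11], and the passage from compactness to stability is that of Cazenave and Lions [8]. For the liquid drop model, Frank and Lieb [9] study the opposite problem to ours: they minimize a ratio under a bound on the size.

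## 3. Proof of the theorem

We use the Sobolev and Hardy–Littlewood–Sobolev inequalities, Rellich's theorem and Fatou's lemma (see [10]), and one scalar Lagrange multiplier.

### Two preliminary facts

**Electrostatic states.** For $f\in L^{6/5}$, the potential $\Phi_f=(4\pi|x|)^{-1}*f$ lies in $\dot H^1$ and solves $-\Delta\Phi_f=f$. The Coulomb form

$$D(f,g)=\int\nabla\Phi_f\cdot\nabla\Phi_g=\iint\frac{f(x)g(y)}{4\pi|x-y|}\,dx\,dy$$

satisfies $|D(f,g)|\le K\|f\|_{6/5}\|g\|_{6/5}$. We write $D(f)=D(f,f)$.

Since $\|\theta u\|_{6/5}\le\|\theta\|_2\|u\|_3$, every pair $(u,\theta)\in H^1\times L^2$ defines a state

$$[u,\theta]=(u,0,\theta,0,q\nabla\Phi_{\theta u},0)\in X,$$

whose energy is

$$\mathcal E[u,\theta]=\int\Big(\tfrac12|\nabla u|^2+\tfrac12\theta^2+W(u)\Big)+\tfrac12q^2D(\theta u).\tag{2}$$

For any $U\in X$, the field $\mathbf E-q\nabla\Phi_{\theta u}$ is divergence free, hence orthogonal to $\nabla\Phi_{\theta u}$. Therefore

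$$\mathcal E(U)=\mathcal E[u,\theta]+\tfrac12\big\|U-[u,\theta]\big\|^2.\tag{3}$$

**The basic inequality.** Let $0<\mu<m$. By (W2) for small $s$ and by (W1) for all other $s$, we have $\frac12\mu^2s^2\le W(s)+Ks^6$. Put $T=\frac12\int|\nabla u|^2\le\mathcal E(U)$. Sobolev's inequality gives

$$\mu|\mathcal C(U)|\le\tfrac12\int(\theta^2+\mu^2u^2)\le\mathcal E(U)+AT^3\le\mathcal E(U)+A\,\mathcal E(U)^3,\tag{4}$$

where $A>0$ depends only on $W$ and $\mu$. Since also $\|U\|^2\le2\mathcal E(U)+m^2\int u^2$, sets of bounded energy are bounded in $\mathcal H$, and $\mathcal E(U)>0$ for $U\ne0$.

### Step 1. A trial state

Let $v(x)=\bar s\min\{1,(R+1-|x|)_+\}$. By (2) and (W3),

$$
\begin{aligned}
\mathcal E[v,\beta v]-\beta\,\mathcal C[v,\beta v]
&=\int\Big(\tfrac12|\nabla v|^2+W(v)-\tfrac12\beta^2v^2\Big)+\tfrac12q^2\beta^2D(v^2)\\
&\le-\tfrac{2\pi}{3}(\beta^2-\alpha^2)\bar s^2R^3+O(R^2)+\tfrac12q^2\beta^2D(v^2).
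\end{aligned}
$$

Fix $R$ large, and then $\bar q>0$ small, so that this is negative for $0\le q\le\bar q$. Then $[v,\beta v]\in X_\lambda$ for all $\lambda\in[\beta,m)$. This proves (a).

### Step 2. The lowest point of a sector

From now on fix $q$ and $\lambda$ as in (b), and fix $\mu\in(\lambda,m)$. Let $\Sigma$ be the closure in $\mathbb R^2$ of the set $\{(\mathcal C(U),\mathcal E(U)):U\in X\}$, and put

$$\Sigma_\lambda=\{(c,e)\in\Sigma:\ 0<e\le\lambda c\}.$$

This set is nonempty because $X_\lambda$ is. By (4), its points satisfy

$$\frac\mu\lambda\,e\le\mu c\le e+Ae^3 .$$

Hence $e^2\ge(\mu/\lambda-1)/A>0$ on $\Sigma_\lambda$, and $\Sigma_\lambda\cap\{e\le M\}$ is compact for every $M$. So $\Sigma_\lambda$ has a point $(c_\lambda,e_\lambda)$ whose second coordinate is minimal.

This point cannot be split:

> $(\ast)$ There are no points $(c_\pm,e_\pm)\in\Sigma$ with $e_\pm>0$, $\ c_++c_-=c_\lambda$ and $e_++e_-\le e_\lambda$.

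Indeed, such points would satisfy $e_++e_-\le\lambda(c_++c_-)$. One of them would then lie in $\Sigma_\lambda$, with second coordinate smaller than $e_\lambda$.

In Steps 3 and 4 we prove (C) at the point $(c_\lambda,e_\lambda)$.

### Step 3. One cut gives tightness

Let $U_n\in X$ and $(\mathcal C,\mathcal E)(U_n)\to(c_\lambda,e_\lambda)$. The sequence is bounded in $\mathcal H$. Translate each $U_n$ so that each of the three coordinate planes bisects $\int u_n^2$. We claim that

$$\lim_{L\to\infty}\ \limsup_{n\to\infty}\int_{\mathbb R^3\setminus[-L,L]^3}u_n^2=0.\tag{5}$$

Suppose not. Then mass escapes in one of the six coordinate directions, say that of positive $x_1$. After passing to a subsequence and relabelling, there is $\varepsilon>0$ such that

$$\int_{\{x_1>n^2\}}u_n^2\ge\varepsilon\qquad\text{and}\qquad\int_{\{x_1<0\}}u_n^2\ge\varepsilon.\tag{6}$$

The second inequality follows from the first, because the plane $x_1=0$ bisects the mass.

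The functions $h_n=|\nabla u_n|^2+u_n^2+u_n^6+\theta_n^2$ are bounded in $L^1$. Divide $\{0<x_1<n^2\}$ into $n$ slabs of width $n$. One of them, $S_n=\{a_n<x_1<a_n+n\}$, satisfies

$$\int_{S_n}h_n=O(1/n).$$

We cut there. For $n\ge3$ put

$$\chi_n^-=\min\{1,(a_n+1-x_1)_+\},\qquad\chi_n^+=\min\{1,(x_1-a_n-n+1)_+\},$$

$$U_n^\pm=[\chi_n^\pm u_n,\ \chi_n^\pm\theta_n]\in X .$$

*The local energy.* Outside $S_n$, one cutoff equals $1$ and the other equals $0$. Inside $S_n$, the integrand in (2) for either piece is at most $Kh_n$, since $W(s)\le K(s^2+s^6)$. So the cut increases the integral term of (2) by at most $O(1/n)$.

*The charge and the Coulomb energy.* Let $\rho_n=\theta_nu_n$ and $\rho_n^\pm=(\chi_n^\pm)^2\rho_n$. Young's inequality gives $|\rho_n|\le h_n$ and $|\rho_n|^{6/5}\le\theta_n^2+|u_n|^3\le h_n$. Since $|\rho_n-\rho_n^+-\rho_n^-|\le|\rho_n|\mathbf 1_{S_n}$, it follows that

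$$\rho_n-\rho_n^+-\rho_n^-\to0\quad\text{in }L^1\text{ and in }L^{6/5},$$

while $\rho_n$ is bounded in both spaces. The supports of $\rho_n^+$ and $\rho_n^-$ are at distance at least $n-2$, so

$$|D(\rho_n^+,\rho_n^-)|\le\frac{\|\rho_n\|_1^2}{4\pi(n-2)}\to0 .$$

Hence $D(\rho_n)=D(\rho_n^+)+D(\rho_n^-)+o(1)$.

Together with (3), these estimates give

$$\mathcal C(U_n^+)+\mathcal C(U_n^-)=\mathcal C(U_n)+o(1),\qquad\mathcal E(U_n^+)+\mathcal E(U_n^-)\le\mathcal E(U_n)+o(1).$$

Along a subsequence, the bounded sequences $(\mathcal C,\mathcal E)(U_n^\pm)$ converge to points $(c_\pm,e_\pm)\in\Sigma$. By (6) and (4), $e_\pm+Ae_\pm^3\ge\frac12\mu^2\varepsilon$, so $e_\pm>0$. This contradicts $(\ast)$ and proves (5).

### Step 4. Strong convergence

By (5) and Rellich's theorem, a subsequence satisfies $U_n\rightharpoonup U$ in $\mathcal H$, with $u_n\to u$ in $L^2$ and almost everywhere. Then $\int\theta_nu_n\zeta\to\int\theta u\zeta$ for every $\zeta\in L^\infty$. Hence $U\in X$ and $\mathcal C(U)=c_\lambda>0$.

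Weak convergence gives $\|U_n\|^2=\|U\|^2+\|U_n-U\|^2+o(1)$. Since $\int u_n^2\to\int u^2$, Fatou's lemma applied to $W(u_n)\ge0$ yields

$$\mathcal E(U)+\tfrac12\limsup_{n\to\infty}\|U_n-U\|^2\le e_\lambda .$$

In particular $(c_\lambda,\mathcal E(U))\in\Sigma_\lambda$, so $\mathcal E(U)\ge e_\lambda$ by minimality. Thus $\mathcal E(U)=e_\lambda$ and $U_n\to U$. This proves (C).

### Step 5. The minimizers

Since $(c_\lambda,e_\lambda)\in\Sigma$, a sequence as in Step 3 exists. So $\Gamma_\lambda:=\Gamma(c_\lambda,e_\lambda)$ is nonempty, and $e_\lambda=\min_{X_\lambda}\mathcal E$. Let $U\in\Gamma_\lambda$.

*The ratio equals $\lambda$.* Multiplying $\theta$ and $\mathbf E$ by $\tau\in(0,1)$ preserves $X$, multiplies the charge by $\tau$, and strictly lowers the energy. If $e_\lambda<\lambda c_\lambda$, the choice $\tau=e_\lambda/(\lambda c_\lambda)$ would give an element of $X_\lambda$ with energy below $e_\lambda$. Hence $c_\lambda=e_\lambda/\lambda$. In particular the lowest point of $\Sigma_\lambda$ is unique, and $\Gamma_\lambda$ is the whole set of minimizers.

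*Stationarity.* A state with charge $c_\lambda$ and energy below $e_\lambda$ would lie in $X_\lambda$, so $U$ minimizes the energy at charge $c_\lambda$. By (3), $U=[u,\theta]$. The pair $(u,\theta)$ minimizes the $C^1$ functional (2) on $H^1\times L^2$ under the single constraint $\int\theta u=c_\lambda$, whose derivative is nonzero. Let $\omega$ be the Lagrange multiplier and put $\phi=-q\Phi_{\theta u}$. Varying $\theta$ and $u$ gives

$$\theta=(\omega+q\phi)u,\qquad-\Delta u+W'(u)=(\omega+q\phi)\theta .$$

By construction, $\mathbf E=-\nabla\phi$ and $-\Delta\phi=-q\theta u$. This proves (c).

Thus $U$ is the state of the standing wave $\psi=ue^{i\omega t}$ with potentials $(\phi,0)$. One may choose $u\ge0$, since $[\,|u|,\theta\operatorname{sgn}u\,]$ also lies in $\Gamma_\lambda$.

### Step 6. Stability

If (S) fails, there are $\varepsilon>0$, states $V_n\in X$ and times $t_n$ with

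$$\operatorname{dist}(V_n,\Gamma_\lambda)\to0,\qquad\operatorname{dist}(\gamma_{t_n}V_n,\Gamma_\lambda)>\varepsilon .$$

The set $\Gamma_\lambda$ is compact up to translations, and $\mathcal C$ and $\mathcal E$ are continuous and translation invariant. Hence

$$(\mathcal C,\mathcal E)(\gamma_{t_n}V_n)=(\mathcal C,\mathcal E)(V_n)\to(c_\lambda,e_\lambda).$$

By (C), a subsequence of $\gamma_{t_n}V_n$ converges after translations to a point of $\Gamma_\lambda$. Since $\Gamma_\lambda$ is translation invariant, this is a contradiction. This proves (b) and completes the proof of the theorem. ∎

## 4. Dependence on the parameter

This section is not needed for the theorem.

**Monotonicity.** Let $X_\lambda\ne\emptyset$ and $\lambda<\lambda'<m$. The scaling of Step 5 with $\tau=\lambda/\lambda'$ maps $\Gamma_\lambda$ into $X_{\lambda'}$ and strictly lowers the energy. So $e_\lambda$ and $c_\lambda=e_\lambda/\lambda$ are strictly decreasing in $\lambda$. This is the monotonicity obtained in [5].

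**The earlier solitons are included.** Suppose that $U$ minimizes $J_\delta$, has positive charge, and has ratio $\lambda<m$. An element of $X_\lambda$ with smaller energy would have smaller $J_\delta$. Hence $U\in\Gamma_\lambda$. Negative charges are obtained by changing the signs of $\theta$ and $\mathbf E$.

**Proposition (continuity).** *Let $\alpha<\beta<\beta'<m$. If $\bar q>0$ is small enough, then for every $q\in[0,\bar q]$ the functions $e_\lambda$ and $c_\lambda$ are continuous on $(\beta,\beta')$. Moreover, for each $\lambda$ in this interval,*

$$\sup_{U\in\Gamma_{\lambda'}}\operatorname{dist}(U,\Gamma_\lambda)\to0\qquad\text{as }\lambda'\to\lambda .$$

*In particular, the charges of the solitons fill a nondegenerate interval.*

*Proof.* Fix $\mu\in(\beta',m)$. Let $\lambda\in(\beta,\beta')$ and $[u,\theta]\in\Gamma_\lambda$, and put $T=\frac12\int|\nabla u|^2$ and $Q=\frac12q^2D(\theta u)$.

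Step 1 gives $e_\lambda\le\beta^2\int v^2$. By (4), it follows that $Q\le Kq^2$, with $K$ independent of $\lambda$ and $q$. Inequality (4) also gives

$$(\mu/\lambda-1)e_\lambda\le AT^3\le AT^2e_\lambda,$$

so $T^2\ge(\mu/\beta'-1)/A$. Thus $Q<T$ if $\bar q$ is small, uniformly in $\lambda$.

The dilated state $[u(\cdot/r),\theta(\cdot/r)]$ has charge $r^3c_\lambda$ and energy

$$rT+r^3(e_\lambda-T-Q)+r^5Q .$$

The derivative of its energy/charge ratio at $r=1$ is $2(Q-T)/c_\lambda<0$. So, for each $r>1$ close to $1$, this state lies in $X_{\lambda'}$ for all $\lambda'$ near $\lambda$. Letting $r\downarrow1$ gives $\limsup_{\lambda'\to\lambda}e_{\lambda'}\le e_\lambda$.

On the other hand, $e_{\lambda'}\ge e_{\beta'}>0$ and $\Sigma$ is closed. So every limit point of $(c_{\lambda'},e_{\lambda'})$ as $\lambda'\to\lambda$ lies in $\Sigma_\lambda$, and has second coordinate at least $e_\lambda$. Hence $(c_{\lambda'},e_{\lambda'})\to(c_\lambda,e_\lambda)$. The statement about $\Gamma_{\lambda'}$ now follows from (C). ∎

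Minimizers are not known to be unique up to symmetries. Like [1], we do not prove that a norm-continuous selection $\delta\mapsto U_\delta$ exists.
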